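\documentclass[oneside,10pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\XX}{\mathfrak X}
\newcommand{\YY}{\mathfrak Y}
\newcommand{\St}{\mathsf{St}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\Adm}{\mathsf{Adm}}
\newcommand{\In}{\mathrm{I}}
\newcommand{\Iss}{\mathrm{I}^{\mathrm{ss}}}
\newcommand{\tw}[1]{\langle #1\rangle}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}

\title{The Inertia Operator and Tori with a Stably Rational Power}
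\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Behrend and Ronagh proved that the inertia and the semisimple inertia are locally finite and diagonalizable on the Grothendieck group of a category of complex algebraic stacks whose central tori are quasi-split. We find the exact hypothesis: this conclusion holds if and only if every central torus has a stably rational power. There is a largest category with this property. The eigenvalues of the inertia on it are precisely the products of a positive integer, a power of $q=[\mb A^1]$, and cyclotomic polynomials in $q$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\St$ be the category of algebraic stacks of finite type over $\mb C$ with affine diagonal. The inertia stack $\In\XX$ of such a stack classifies the objects of $\XX$ together with an automorphism. A morphism $\YY\to\XX$ is \emph{stabilizer preserving} if $\In\YY\to\YY\times_\XX\In\XX$ is an isomorphism. Examples are locally closed immersions and the projections $\XX\times Y\to\XX$ with $Y$ a variety.

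We call a full subcategory $\CC\subseteq\St$ an \emph{inertia category} if, along with any $\XX$, it contains $\In\XX$ and every stack with a stabilizer preserving morphism to $\XX$. Let $K(\CC)$ be the $\mb Q$-vector space on the isomorphism classes in $\CC$ modulo the scissor relations. It is a $\mb Q[q]$-module, where $q=[\mb A^1]$. For any $\mb Q[q]$-module $V$ we write $V(q)=V\otimes_{\mb Q[q]}\mb Q(q)$.

Two $\mb Q[q]$-linear operators act on $K(\CC)$. The operator $\In$ sends $[\XX]$ to $[\In\XX]$, and $\Iss$ sends it to the class of the constructible locus of semisimple automorphisms in $\In\XX$ \cite[\S5.4]{BR}. An operator is \emph{locally finite} if every element lies in a finitely generated invariant $\mb Q[q]$-submodule, that is, if every element is killed by a monic polynomial in the operator with coefficients in $\mb Q[q]$.

At each point of a stack, closed or not, the centre of the stabilizer descends to a commutative algebraic group over the residue field. We call the maximal tori of these groups the \emph{central tori} of the stack. Behrend and Ronagh \cite[Prop.~6.5, Thms.~6.6 and 6.10]{BR} showed that if all central tori in a category are quasi-split, then $\In$ and $\Iss$ are locally finite, and diagonalizable over $\mb Q(q)$. The eigenvalues of $\In$ are then of the form $nq^u\prod(q^{r_i}-1)$.

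We say that a torus $T$ over a field is \emph{admissible} if $T^m$ is stably rational for some $m\geq1$, and that an inertia category is admissible if all central tori of its objects are. Quasi-split tori are admissible. So are all tori split by a cyclic extension, many of which are not stably rational. Our results are the following.
\begin{enumerate}
\item Theorem \ref{thm:main}: For an inertia category $\CC$, the operators $\In$ and $\Iss$ are both locally finite on $K(\CC)$ and diagonalizable on $K(\CC)(q)$ \emph{if and only if} $\CC$ is admissible. Local finiteness of $\Iss$ alone is equivalent to this.
\item Theorem \ref{thm:spectrum}: There is a largest admissible inertia category. The spectrum of $\In$ on it is the set of all polynomials
\[ n\,q^u\prod_{i=1}^k\Phi_{d_i}(q),\qquad n,d_i\geq1,\quad u,k\geq0, \]
where $\Phi_d$ is the $d$-th cyclotomic polynomial. The spectrum of $\Iss$ consists of those with $u=0$.
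\item Theorem \ref{thm:retract}: If the central tori in $\CC$ are retract rational, then admissibility is also equivalent to diagonalizability of $\In$ alone.
\end{enumerate}
We have not been able to decide whether the third statement holds without retract rationality. The first two carry no such assumption.

The method of separating the central part of the inertia, and comparing the centre of a group with the centres of its centralizers, is that of \cite{BR}; see \cite{BRHall} for its use in Hall algebras. The classes of quasi-split tori were computed by R\"okaeus \cite{Rok} and Bergh \cite{Bergh2}, and those of stably rational tori, in a localized Grothendieck ring, by Bergh \cite[Prop.~3.1]{Bergh1}. Ganz \cite{Ganz} obtained relations between varieties from isomorphic permutation lattices, and applied them to products of abelian surfaces to produce classes of square zero; see the account of Becerra and Lupercio \cite{BL}. Lemmas \ref{lem:vanishing} and \ref{lem:genus} use the same mechanism. Of the two motivic measures in \S\ref{sec:converse}, one combines the reduction modulo $q$ of Larsen and Lunts \cite{LL} with Voskresenski\u\i's Picard invariant \cite{Vos}. The other is an equivariant form of a measure of Ekedahl \cite{Eke}, which Scavia \cite{Sca} applied to tori.

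In \S\ref{sec:lattices} we collect facts on integral representations, and in \S\ref{sec:tori} we use them to study the class of an admissible torus. The sufficiency of admissibility is proved in \S\ref{sec:inertia}. Its necessity and the computation of the spectrum occupy \S\ref{sec:converse}. We finish with examples in \S\ref{sec:examples}.

\section{Lattices over finite groups}\label{sec:lattices}

\subsection{Genera and flasque resolutions}\label{sec:genera}

Let $G$ be a finite group. All $G$-sets are finite, and a $G$-lattice is a $\mb ZG$-module which is free of finite rank over $\mb Z$. Two lattices $M,M'$ are in the same \emph{genus} if $M\otimes\mb Z_p\cong M'\otimes\mb Z_p$ for every prime $p$. By the Krull--Schmidt theorem over $\mb Z_pG$, this holds whenever $M^m\oplus N\cong M'^m\oplus N$ for some $m\geq1$ and some lattice $N$. If $M$ and $M'$ are in the same genus, then:
\begin{enumerate}[label=(G\arabic*)]
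\item $M^m\cong M'^m$ for some $m\geq1$ (Jacobinski \cite{Jac});
\item $M'$ embeds in $M$ with finite index prime to any given integer (Roiter; see \cite[\S31]{CR}).
\end{enumerate}

A lattice $F$ is \emph{stably permutation} if $F\oplus\mb Z[S']\cong\mb Z[S]$ for some $G$-sets $S,S'$. It is \emph{invertible} if it is a direct summand of some $\mb Z[S]$.

For a finitely generated $\mb ZG$-module $M$, let $\mb D(M)=\Hom(M,\mb G_m)$, a complex algebraic group with $G$-action. If $M$ is a lattice, the torus $\mb T=\mb D(M)$ has a smooth projective $G$-equivariant toric compactification $\bar{\mb T}$ \cite{CHS}. The rays of its fan form a $G$-set $S$, and there is an exact sequence
\begin{equation}\label{eq:flasque}
0\to M\to\mb Z[S]\to F\to0,\qquad F=H^2(\bar{\mb T},\mb Z),
\end{equation}
called a flasque resolution. Let $T$ be a torus over a field of characteristic zero, split by a Galois extension with group $G$, and with character lattice $M$. We use the following results of Endo--Miyata, Voskresenski\u\i\ and Saltman; see \cite{Vos} and \cite[\S2]{EK}.
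\begin{enumerate}[label=(T\arabic*)]
\item $T$ is stably rational if and only if $F$ is stably permutation, if and only if $M$ is the kernel of a surjection between permutation lattices.
\item $T$ is retract rational if and only if $F$ is invertible.
\item If $G$ is cyclic, or dihedral of order twice an odd number, then some $F^m$ is stably permutation (\cite{EM}, \cite[Thm.~1.4]{EK}).
\end{enumerate}
Accordingly we call $M$ \emph{admissible} if $F^m$ is stably permutation for some $m\geq1$. This property is preserved by restriction to subgroups and by inflation.

\subsection{Hypo-elementary groups}\label{sec:hypo}

A finite group is \emph{$p$-hypo-elementary} if it has the form $H=P\rtimes\langle g\rangle$, with $P$ a $p$-group and $g$ of order prime to $p$. It is \emph{hypo-elementary} if this holds for some $p$. Let $\mb F=\bar{\mb F}_p$. The Brauer quotient of an $\mb FG$-module $V$ at a $p$-subgroup $Q$ is the $N_G(Q)$-module
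\[ V(Q)=V^Q\Big/\sum_{Q'\subsetneq Q}\Tr_{Q'}^QV^{Q'}. \]
It is additive in $V$, and $\mb F[S](Q)=\mb F[S^Q]$. For a $p$-hypo-elementary subgroup $H=P\rtimes\langle g\rangle$ of $G$, let $s_{P,g}(V)$ be the value at $g$ of the Brauer character of $V(P)$. Thus $s_{P,g}(\mb F[S])=|S^H|$. For a lattice $F$ we put $s_{P,g}(F)=s_{P,g}(F\otimes\mb F)$. We need the following standard facts \cite{Con}, \cite[\S5.5]{Ben}.
\begin{enumerate}[label=(S\arabic*)]
\item Each $s_{P,g}$ is a ring homomorphism on the representation ring of the direct summands of permutation $\mb FG$-modules.
\item For $F$ invertible, the numbers $s_{P,g}(F)$ determine $F\otimes\mb Z_p$.
\item For $F$ invertible and $H$ cyclic, $s_{P,g}(F)$ is the trace on $F$ of a generator of $H$.
\end{enumerate}
Recall also that the \emph{marks} $S\mapsto|S^H|$ identify the rational Burnside ring $B(G)_{\mb Q}$ with the ring of $\mb Q$-valued functions on conjugacy classes of subgroups.

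\begin{lem}\label{lem:species}
Let $F$ be an invertible $G$-lattice such that all the numbers $s_{P,g}(F)$, for all primes $p$, are rational. Then some $F^m$ is stably permutation.
\end{lem}

\begin{proof}
Changing the generator of $H/P$ replaces $s_{P,g}(F)$ by a Galois conjugate, so this number depends only on $p$ and the conjugacy class of $H$. A group which is $p$-hypo-elementary for two primes is cyclic, so by (S3) it does not depend on $p$ either. Hence there are $m\geq1$ and $G$-sets $S,S'$ with $m\,s_{P,g}(F)=|S^H|-|S'^H|$ for all hypo-elementary $H$. By (S2), the lattices $F^m\oplus\mb Z[S']$ and $\mb Z[S]$ are in the same genus. Now apply (G1).
\end{proof}

\begin{lem}\label{lem:saturation}
Let $H$ be hypo-elementary, and let $F$ be an $H$-lattice with $F^m$ stably permutation. Then there are $H$-sets $S_1,S_2$ such that $F\oplus\mb Z[S_2]$ is in the genus of $\mb Z[S_1]$.
\end{lem}

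\begin{proof}
Write $H=P\rtimes\langle g\rangle$ and $F^m\oplus\mb Z[S']\cong\mb Z[S]$. Expand $[S]-[S']=\sum b_L[H/L]$ over conjugacy classes of subgroups. It suffices to show that $m$ divides every $b_L$. Indeed, then $[S]-[S']=m([S_1]-[S_2])$ for some $S_1,S_2$, and the Krull--Schmidt theorem applies.

Suppose not. Among the $L$ with $m\nmid b_L$, choose one for which $Q=L\cap P$ has the largest order and, subject to this, $L$ has the smallest order. Let $N=N_H(Q)$. As $N/(N\cap P)$ is cyclic of order prime to $p$, there is a character $\psi:N\to\mb F^\times$ with kernel $L(N\cap P)$. Consider the additive function $\varphi(V)=\dim\Hom_N(V(Q),\psi)$.

Suppose that $m\nmid b_{L'}$ and $\varphi(\mb F[H/L'])\neq0$. Then $Q$ has a fixed point on $H/L'$, so by maximality we may assume $L'\cap P=Q$. This gives $(H/L')^Q=N/L'$. Hence $L'\subseteq\ker\psi$ and $\varphi(\mb F[H/L'])=1$. The order of $L'/Q$ divides that of $L/Q$, and by minimality the two are equal. So $L'$ is conjugate to $L$, by the Schur--Zassenhaus theorem in $(\ker\psi)/Q$. Since $\varphi(\mb F[H/L])=1$, we obtain $m\varphi(F\otimes\mb F)\equiv b_L\pmod m$, a contradiction.
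\end{proof}

For an $H$-set $S$, let $n_d(S)$ be the number of orbits of size divisible by $d$.

\begin{lem}\label{lem:orbits}
If $H$ is hypo-elementary and there is a surjection of $H$-lattices $\mb Z[S]\to\mb Z[S']$, then $n_d(S')\leq n_d(S)$ for all $d\geq1$.
\end{lem}

\begin{proof}
Write $H=P\rtimes\langle g\rangle$ and $d=p^ad'$ with $p\nmid d'$. We may assume that $d$ divides $|H|$. Choose a character $\psi:H/P\to\mb F^\times$ of order $d'$. For an $\mb FH$-module $V$, consider the $H/P$-module
\[ W(V)=\sum_{[P:Q]\geq p^a}\Tr_Q^PV^Q\subseteq V^P. \]
The space $W(\mb F[S])$ has as a basis the sums over the $P$-orbits of size at least $p^a$. An $H$-orbit of size $p^bc$, with $p\nmid c$, consists of $c$ orbits of $P$, each of size $p^b$, which $g$ permutes cyclically. So $\psi$ has multiplicity $n_d(S)$ in $W(\mb F[S])$. The dual of the given surjection embeds $\mb F[S']$ in $\mb F[S]$, and hence $W(\mb F[S'])$ in $W(\mb F[S])$.
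\end{proof}

\section{Motivic classes of commutative group schemes}\label{sec:tori}

\subsection{Burnside idempotents}

Let $K(X)$ be the Grothendieck ring of varieties over a variety $X$, tensored with $\mb Q$. Fix a $G$-torsor $\tilde X\to X$ of quasi-projective varieties. The \emph{twist} of a quasi-projective $G$-variety $V$ is $\tilde X\times^GV$, and we write $\tw V\in K(X)$ for its class. For a module $M$ we abbreviate $\tw{\mb D(M)}$ to $\tw M$. Twisting $G$-sets makes $K(X)$ an algebra over $B(G)_{\mb Q}$.

For a subgroup $H\subseteq G$, let $e_H\in B(H)_{\mb Q}$ be the idempotent with mark $1$ at $H$ and mark $0$ at all proper subgroups. Then $1-e_H$ is a linear combination of the $[H/L]$ with $L\neq H$. Put
\[ R_H=e_HK(\tilde X/H). \]
Pulling back and multiplying by $e_H$ gives a ring homomorphism $K(X)\to R_H$. We use the notation $\tw V$ in $R_H$ as well, for any $H$-variety $V$.

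\begin{lem}\label{lem:burnside}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The homomorphism $K(X)\to\prod_HR_H$ is injective.
\item If $H$ permutes the strata of a finite stratification of $V$, then in $R_H$ the class $\tw V$ is the sum of the classes of the $H$-stable strata.
\end{enumerate}
\end{lem}

\begin{proof}
A comparison of marks shows that the elements $[N_G(H):H]^{-1}\Ind_H^Ge_H$ are the primitive idempotents of $B(G)_{\mb Q}$. By the projection formula, the image of $x\in K(X)$ in $R_H$ pushes forward to $(\Ind_H^Ge_H)x$. This gives (i). The twist of an orbit of strata with stabilizer $L\neq H$ maps to $\tilde X/H$ through $\tilde X/L$, where $e_H$ pulls back to zero. This gives (ii).
\end{proof}

\subsection{Quasi-split tori}

\begin{lem}\label{lem:mult}
Let $0\to M'\to M\to M''\to0$ be an exact sequence of finitely generated $\mb ZG$-modules. Suppose that $M''$ is an invertible lattice, or more generally that the sequence is the pull-back of an extension $0\to M'\to N\to F\to0$ with $F$ invertible. Then $\tw M=\tw{M'}\tw{M''}$ in $K(X)$.
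\end{lem}

\begin{proof}
After twisting, $\mb D(N)\to\mb D(M')$ is a torsor under a direct factor of a quasi-split torus. By Hilbert's Theorem 90 it has a section over the residue field of every point. It factors through the $\mb D(M'')$-torsor $\mb D(M)\to\mb D(M')$. So the twist of the latter is trivial over the strata of some stratification of its base.
\end{proof}

For an $H$-set $S$, let $\mc Q_S=\prod_O(q^{|O|}-1)$, the product being over the orbits $O$ of $S$. The first part of the next lemma is known \cite{Rok,Bergh2}, \cite[Prop.~6.2]{BR}.

\begin{lem}\label{lem:standard}
The following identities hold in $R_H$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\tw{\mb Z[S]}=\mc Q_S$ for every $H$-set $S$.
\item If $O=H/L$ and $N_O=\ker(\mb ZH\to\mb Z[O])$, then $\tw{N_O}$ equals the polynomial $(q^{|H|}-1)/(q^{|O|}-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The twist of $\mb A^S$ is a vector bundle. Stratifying $\mb A^S$ by supports gives $q^{|S|}=\sum\tw{\mb Z[S']}$, summed over the $H$-stable subsets $S'\subseteq S$. The polynomials $\mc Q_S$ satisfy the same recursion.

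(ii) The torus $\mb D(N_O)$ is the open stratum of $V=\prod_{hL\in O}\mb P(\mb C^{hL})$, stratified by supports. Every other support is a nonempty proper subset of $H$, and so is not stable. Hence $\tw{N_O}=\tw V$. The twist of $V$ is the Weil restriction along $\tilde X/L\to\tilde X/H$ of the projectivization of a vector bundle of rank $|L|$. After stratifying $\tilde X/H$ we may assume that this bundle is trivial, so $\tw V=\tw{(\mb P^{|L|-1})^O}$. The stable products of standard cells are the $(\mb A^i)^O$ with $0\leq i<|L|$, and they have classes $q^{i|O|}$.
\end{proof}

For $H=(\mb Z/p)^2\times(\mb Z/\ell)^2$, with $p\neq\ell$ prime, the next lemma is the relation of Ganz \cite[Prop.~2.3]{BL}.

\begin{lem}\label{lem:vanishing}
If $H$ is not hypo-elementary, then $R_H(q)=0$. Consequently, an element of $B(G)_{\mb Q}$ whose marks vanish at all hypo-elementary subgroups maps to zero in $K(X)(q)$.
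\end{lem}

\begin{proof}
Write a positive multiple of $e_H$ as $[S]-[S']$. By (S2), the lattices $\mb Z[S]$ and $\mb Z[S']$ are in the same genus. By (G1) we may assume that they are isomorphic, after passing to a further multiple. Then $\mc Q_S-\mc Q_{S'}$ vanishes in $R_H$. This polynomial is nonzero, since the $q^a-1$ are multiplicatively independent and $S$ has more fixed points than $S'$. For the second statement, such an element is a combination of the $\Ind_H^Ge_H$ with $H$ not hypo-elementary.
\end{proof}

\subsection{Admissible tori}

\begin{prop}\label{prop:integral}
If $M$ is an admissible $H$-lattice, then $\tw M\in R_H$ is integral over $\mb Q[q]$.
\end{prop}

\begin{proof}
Since $\tw{M^m}=\tw M^m$, we may assume that $M$ is the kernel of a surjection $\mb Z[S]\to\mb Z[S']$. Then $\mc Q_{S'}\tw M=\mc Q_S$. Integrality can be checked over the local ring $\Lambda$ of $\mb Q[q]$ at each maximal ideal. If $\mc Q_{S'}$ is a unit in $\Lambda$ there is nothing to prove, so let the maximal ideal be $(\Phi_d)$.

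Call an orbit $O$ \emph{long} if $d$ divides $|O|$. If $O$ is not long, then $q^{|O|}-1$ is a unit in $\Lambda$. If $O$ is long, then $\tw{N_O}$ is a unit in $\Lambda$, by Lemma \ref{lem:standard}. Let $t=n_d(S)$ and $r=\min(t,n_d(S'))$. Write $S=A\sqcup B$ and $S'=C\sqcup B'$, where $B$ consists of $t$ long orbits and $B'$ of $r$ long orbits. Let $E=(\mb ZH)^t$. There are surjections
\[ \beta:E\to\mb Z[B],\qquad\beta':E\to\mb Z[B'] \]
with kernels $N_B$ and $N_{B'}\oplus(\mb ZH)^{t-r}$. Here $N_B$ and $N_{B'}$ are the sums of the $N_O$ over the orbits in $B$ and in $B'$.

Let $M_1$ be the kernel of $\mb Z[S]\to\mb Z[B']$. It is an extension of $\mb Z[C]$ by $M$. Composing this map with $\mathrm{id}\oplus\beta$ gives a surjection
\[ (f,g):\mb Z[A]\oplus E\to\mb Z[B'], \]
whose kernel is the fibre product $M_2=M_1\times_{\mb Z[B]}E$. Finally let $M_3$ be the kernel of $(f,\beta')$. It is an extension of $\mb Z[A]$ by $\ker\beta'$. Lemma \ref{lem:mult} gives
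\[ \tw{M_2}=\tw M\,\mc Q_C\,\tw{N_B},\qquad\tw{M_3}=\mc Q_A\,\tw{N_{B'}}\,(q^{|H|}-1)^{t-r}. \]
The kernel of $(f,g,\beta'):\mb Z[A]\oplus E\oplus E\to\mb Z[B']$ surjects onto each copy of $E$, with kernels $M_3$ and $M_2$. As $E$ is free, $M_2\oplus E\cong M_3\oplus E$. By (G1) we obtain $\tw{M_2}^m=\tw{M_3}^m$ for some $m\geq1$.

If $n_d(S')\leq t$, then $C$ has no long orbit. So $\tw M^m$ lies in the image of $\Lambda$, and we are done. If $n_d(S')>t$, then $\tw{M_3}$ is a unit, while $\Phi_d$ divides $\mc Q_C$. Thus $\Phi_d$ is invertible in $R_H\otimes\Lambda$, which means that $R_H\otimes\Lambda=R_H(q)$. This ring is zero by Lemmas \ref{lem:orbits} and \ref{lem:vanishing}.
\end{proof}

By Lemmas \ref{lem:mult} and \ref{lem:standard}, a power of the class of an admissible torus equals a rational function of $q$ in $R_H(q)$. To diagonalize over $\mb Q(q)$ we need this for the class itself. The following lemma rules out extra roots of unity, which do occur modulo $q$ (Example \ref{ex:swan}).

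\begin{lem}\label{lem:genus}
If $M$ and $M'$ are $H$-lattices in the same genus, then $(\tw M-\tw{M'})^2=0$ in $R_H(q)$. If moreover $M'=\mb Z[S]$, then $\tw M=\mc Q_S$ in $R_H(q)$.
\end{lem}

\begin{proof}
By (G2), choose sublattices $M_1,M_2\subseteq M$ isomorphic to $M'$, whose indices are prime to $|H|$ and to each other. Decompose $M/M_i=(M/M_i)^H\oplus B_i$, and let $M_i'=\ker(M\to B_i)$. The norm $\sum_{h\in H}h$ acts invertibly on $M_i'/M_i$, so its kernel on $M_i'$ lies in $M_i$. The quotients of $M_i'$ and $M_i$ by this kernel are trivial lattices of the same rank. Hence $\tw{M_i'}=\tw{M'}$ by Lemma \ref{lem:mult}. In other words, the finite subgroups $A_i=\mb D(B_i)$ of $\mb T=\mb D(M)$ satisfy
\[ \tw{\mb T/A_i}=\tw{M'},\qquad A_i^H=1. \]

The group $G'=(A_1\times A_2)\rtimes H$ acts freely on $\tilde X\times\mb T\times\mb T$, with $A_i$ translating the $i$-th torus. Let $Y$ be the quotient. Regard $A_i=(A_i\rtimes H)/H$ as a $G'$-set, inflate $e_H$ to $G'$, and put
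\[ b=e_H([A_1]-1)([A_2]-1)\in B(G')_{\mb Q}. \]
We claim that the mark of $b$ vanishes at every $p$-hypo-elementary subgroup $L\subseteq G'$. Because of the first factor we may assume that $L$ surjects onto $H$. Choose $i$ with $p\nmid|A_i|$, and let $\bar L$ be the image of $L$ in $A_i\rtimes H$. The commutator subgroup of $\bar L$ is a $p$-group, so the normal subgroup $\bar L\cap A_i$ is central in $\bar L$. It therefore lies in $A_i^H=1$. By the Schur--Zassenhaus theorem $\bar L$ is conjugate to $H$, and so has exactly one fixed point on $A_i$. This proves the claim.

By Lemma \ref{lem:vanishing}, $b$ vanishes in $K(Y)(q)$. Pushing forward along $Y\to\tilde X/H$ gives
\[ (\tw{\mb T}-\tw{\mb T/A_1})(\tw{\mb T}-\tw{\mb T/A_2})=0 \]
in $R_H(q)$, which is the first assertion. For the second, write $\tw M=\mc Q_S+\epsilon$ with $\epsilon^2=0$. By (G1) we have $\tw M^m=\mc Q_S^m$ for some $m\geq1$. So $m\mc Q_S^{m-1}\epsilon=0$, and $\epsilon=0$.
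\end{proof}

\begin{prop}\label{prop:torus}
Let $M$ be an admissible $H$-lattice. There is a product $\lambda_H$ of cyclotomic polynomials, of degree $\rk M$, such that $\tw M=\lambda_H$ in $R_H(q)$. If $H$ is cyclic with generator $h$, one may take $\lambda_H=\det(q-h\mid M)$.
\end{prop}

\begin{proof}
We may assume $R_H(q)\neq0$, so that $H$ is hypo-elementary. Take a flasque resolution \eqref{eq:flasque}. The lattice $F$ is invertible, so $\tw M\tw F=\mc Q_S$. Lemmas \ref{lem:saturation} and \ref{lem:genus} give $\tw F\mc Q_{S_2}=\mc Q_{S_1}$. Hence $\tw M$ equals $\lambda_H=\mc Q_S\mc Q_{S_2}/\mc Q_{S_1}$, which has degree $\rk M$. By Proposition \ref{prop:integral} this rational function is integral over $\mb Q[q]$, so it is a polynomial. For the last statement, note that $\mc Q_S=\det(q-h\mid\mb Q[S])$, and likewise for $S_1$ and $S_2$.
\end{proof}

\subsection{Disconnected groups}

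Let $X$ be smooth, connected and quasi-projective. By a \emph{standard group} over $X$ we mean a group scheme $Z=D\times\mb G_a^u$, where $D$ is the twist of some $\mb D(M)$ by a connected finite \'etale Galois cover of $X$. We call $Z$ admissible if the lattice $M/\mathrm{torsion}$ is. By (T1), this means that the maximal torus of the generic fibre is admissible.

Let $\mc E$ be the set of polynomials $nq^u\prod_{i=1}^k\Phi_{d_i}(q)$, and $\mc E^{\mathrm{ss}}$ the subset with $u=0$. We order $\mb Q[q]$ by declaring $\lambda'>\lambda$ if $\lambda'-\lambda$ has positive leading coefficient.

\begin{prop}\label{prop:groups}
Let $Z=D\times\mb G_a^u$ be an admissible standard group over $X$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The class $[Z]\in K(X)$ is integral over $\mb Q[q]$.
\item In $K(X)(q)$ we have a finite sum $[Z]=\sum_\lambda\lambda\,\epsilon_\lambda(Z)$, where the $\epsilon_\lambda(Z)$ are orthogonal idempotents with sum $1$. The $\lambda$ lie in $\mc E$, and in $\mc E^{\mathrm{ss}}$ if $u=0$. Their degree is the relative dimension of $Z$.
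\item Suppose that $Z$ is a closed subgroup of an admissible standard group $Z'$, and that $Z'$ has a section not contained in $Z$. Then $\epsilon_\lambda(Z)\epsilon_{\lambda'}(Z')=0$ unless $\lambda'>\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose one connected Galois cover splitting all the groups of multiplicative type involved. By Lemma \ref{lem:burnside}(i), polynomial identities can be checked in the rings $R_H$. Let $\mb D_a$ run over the $H$-stable components of $\mb D(M)$, with $\mb D_0=\mb T$ the identity component. The equivariant isomorphism $(x,y)\mapsto(x,y/x)$ from $\mb D_a\times\mb D_a$ to $\mb D_a\times\mb T$ gives the second of the identities
\[ [Z]=q^u\sum_a\tw{\mb D_a},\qquad\tw{\mb D_a}^2=\tw{\mb D_a}\tw{\mb T} \]
in $R_H$. So (i) follows from Proposition \ref{prop:integral}.

In $R_H(q)$ we have $\tw{\mb T}=\lambda_H$. Hence the elements $\tw{\mb D_a}/\lambda_H$ are idempotents, and the one for $a=0$ equals $1$. Therefore $[Z]$ is a root of $\prod_n(x-nq^u\lambda_H)$, where $n$ runs over finitely many positive integers. Letting $H$ vary, we find that $[Z]\in K(X)(q)$ is a root of a polynomial whose roots are distinct and of the stated form. This is (ii).

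If $Z'$ has larger dimension than $Z$, then (iii) follows by comparing degrees. Otherwise $Z$ and $Z'$ have the same identity component. The given section then lies in a component outside $Z$ which is stable under the Galois group and is a trivial torsor. So in $R_H(q)$ we have
\[ [Z']-[Z]=q^u\lambda_H\,(1+\text{a sum of idempotents}). \]
Hence $[Z']-[Z]\in K(X)(q)$ is a root of a polynomial all of whose roots are positive elements of $\mb Q[q]$. If $\epsilon_\lambda(Z)\epsilon_{\lambda'}(Z')\neq0$, then $\lambda'-\lambda$ is one of these roots.
\end{proof}

\section{Inertia operator on admissible categories}\label{sec:inertia}

\subsection{Clear gerbes}

We use a variant of the clear gerbes of \cite[\S5.2]{BR}.

\begin{defn}
A gerbe $\XX\to X$ in $\St$ over a smooth connected affine variety is \emph{clear} if the following conditions hold.
\begin{enumerate}
\item All its geometric stabilizers have the same dimension $d$ and the same number $\delta$ of components.
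\item There are a standard group $Z$ over $X$ and a closed immersion of groups $Z\times_X\XX\to\In\XX$ whose fibres are the centres of the stabilizers.
\end{enumerate}
We call $Z$ the \emph{central group} and $(d,\delta)$ the \emph{size} of $\XX$. Sizes are ordered lexicographically, which is a well-ordering.
\end{defn}

Every stack in $\St$ has a finite stratification by clear gerbes. This follows from \cite[Thm.~5.3]{BR} by noetherian induction. Indeed, a commutative affine group over a field of characteristic zero is the product of a group of multiplicative type and a vector group, and such a decomposition spreads out from the generic point.

In particular, every point of a stack is the generic point of a locally closed clear gerbe. So an inertia category is admissible if and only if the central groups of all its clear gerbes are.

\subsection{Filtration by size}

For a clear gerbe $\XX\to X$ in an inertia category $\CC$, define a $\mb Q[q]$-linear map
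\[ \iota_\XX:K(X)\to K(\CC),\qquad[W]\mapsto[\XX\times_XW]. \]
The images of these maps span $K(\CC)$.

\begin{lem}\label{lem:triangular}
Let $\XX\to X$ be a clear gerbe in $\CC$ with central group $Z=D\times\mb G_a^u$. There are finitely many clear gerbes $\YY_j\to Y_j$ in $\CC$, of smaller size, and morphisms $\pi_j:Y_j\to X$, such that
\begin{equation}\label{eq:triangular}
\In\,\iota_\XX(x)=\iota_\XX([Z]x)+\sum_j\iota_{\YY_j}(\pi_j^*x)\qquad\text{for all }x\in K(X).
\end{equation}
The central group $Z_j$ of $\YY_j$ contains $\pi_j^*Z$ as a closed subgroup, and has a section not contained in it.

The same holds for $\Iss$, with $Z$ and $Z_j$ replaced by their parts $D$ and $D_j$ of multiplicative type.
\end{lem}

\begin{proof}
Stratify the complement of $Z\times_X\XX$ in $\In\XX$ by clear gerbes $\YY_j$. The morphism $\YY_j\to X$ factors through the coarse space $Y_j$, which defines $\pi_j$. Formula \eqref{eq:triangular} follows from $\In(\XX\times_XW)=\In\XX\times_XW$.

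A geometric point of $\YY_j$ is a pair $(\xi,g)$ with $g\in\Aut(\xi)$ not central. Its stabilizer is the centralizer of $g$. This is a proper closed subgroup of $\Aut(\xi)$, so it has smaller dimension, or the same dimension and fewer components. Its centre contains both $g$ and the centre of $\Aut(\xi)$. As all the stacks concerned are reduced, we obtain over $\YY_j$ the required closed immersion and section. Both descend along the gerbe $\YY_j\to Y_j$.

For $\Iss$, the semisimple central locus is $D\times_X\XX$, and we stratify the semisimple noncentral locus instead. There the section $g$ lies in $D_j$.
\end{proof}

\subsection{Local finiteness and diagonalization}

\begin{prop}\label{prop:sufficient}
Let $\CC$ be an admissible inertia category. Then $\In$ and $\Iss$ are locally finite on $K(\CC)$ and simultaneously diagonalizable on $K(\CC)(q)$. Their eigenvalues lie in $\mc E$ and $\mc E^{\mathrm{ss}}$ respectively.
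\end{prop}

\begin{proof}
We treat $\In$, arguing by induction on the size of a clear gerbe $\XX$. The proof for $\Iss$ is the same, with $D$ in place of $Z$.

The elements killed by some monic polynomial in $\In$ form an invariant submodule $K'\subseteq K(\CC)$. By induction it contains the images of the $\iota_{\YY_j}$. By Proposition \ref{prop:groups}(i) there is a monic polynomial $h$ with $h([Z])=0$. Then \eqref{eq:triangular} shows that $h(\In)\iota_\XX(x)\in K'$ for all $x$. Hence $\iota_\XX(x)\in K'$, and $\In$ is locally finite.

Let $V_{\geq\lambda}$ and $V_{>\lambda}$ be the sums of the eigenspaces of $\In$ in $K(\CC)(q)$ for the eigenvalues in $\mc E$ which are $\geq\lambda$ and $>\lambda$ respectively. We claim that
\[ \iota_\XX(x)\in V_{\geq\lambda}\qquad\text{for all }x\in\epsilon_\lambda(Z)K(X)(q). \]
By Proposition \ref{prop:groups}(iii) we have $\pi_j^*x=\sum_{\lambda'>\lambda}\epsilon_{\lambda'}(Z_j)\,\pi_j^*x$. So \eqref{eq:triangular} and the induction hypothesis give $(\In-\lambda)\iota_\XX(x)\in V_{>\lambda}$. Since $\In-\lambda$ is bijective on $V_{>\lambda}$, there is $v\in V_{>\lambda}$ with $(\In-\lambda)(\iota_\XX(x)-v)=0$. This proves the claim. As the $\epsilon_\lambda(Z)$ sum to $1$, the eigenvectors span $K(\CC)(q)$.

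Finally, the two operators commute. Both composites send $[\XX]$ to the class of the locus of commuting pairs of automorphisms, a specified one of which is semisimple.
\end{proof}

\section{The converse and the spectrum}\label{sec:converse}

\subsection{Equivariant classes of stacks}\label{sec:theta}

Fix a clear gerbe $\XX\to X$ with central group $D\times\mb G_a^u$. Let $\tilde X\to X$ be the minimal connected Galois cover splitting $D$. Its group $\Gamma$ acts faithfully on the character module $M$. Put $\mb D=\mb D(M)$, and let $\mb T$ be its identity component.

Let $K^\Gamma$ be the Grothendieck ring of quasi-projective $\Gamma$-varieties, with the scissor relations only, tensored with $\mb Q$. The idempotent $e=e_\Gamma$ kills the class of every variety induced from a proper subgroup. Define
\[ \eta=\frac1{|\Gamma|}\sum_\rho e[\rho^*\tilde X]\in eK^\Gamma, \]
where $\rho$ runs over the automorphisms of $\Gamma$ with $\rho^*M\cong M$.

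\begin{lem}\label{lem:theta}
There is a $\mb Q[q]$-linear map $\theta:K(\St)\to eK^\Gamma$ such that $\theta(\iota_\XX(e))=\eta$ and, for all $n\geq0$,
\[ \theta(\In^n[\XX])=q^{un}[\mb D]^n\eta,\qquad\theta((\Iss)^n[\XX])=[\mb D]^n\eta. \]
\end{lem}

\begin{proof}
Let $\YY\to Y$ be a clear gerbe. If its size differs from that of $\XX$, put $\theta[\YY]=0$. Otherwise present the multiplicative part of its central group as $\tilde Y\times^G\mb D(M')$. Here $G$ is a finite group acting faithfully on $M'$, and $\tilde Y\to Y$ is a $G$-torsor, possibly disconnected. Put
\begin{equation}\label{eq:theta}
\theta[\YY]=\frac1{|G|}\sum_{\substack{\rho:\Gamma\to G\\ \rho^*M'\cong M}}e[\rho^*\tilde Y].
\end{equation}

Let us check that this does not change when $G$ is enlarged to a finite group $G'\subseteq\Aut(M')$ and $\tilde Y$ is replaced by $G'\times^G\tilde Y$. For $\rho':\Gamma\to G'$, only the cosets $gG$ fixed by $\Gamma$ contribute to $e[\rho'^*(G'\times^G\tilde Y)]$. Such a coset contributes $e[\rho^*\tilde Y]$, where $\rho=g^{-1}\rho'g$. Each $\rho$ arises from $|G'|$ pairs $(\rho',g)$, and each coset has $|G|$ representatives. So the sum is multiplied by $|G'|/|G|$, as required. Every presentation is induced in this way from a connected one. The connected ones are all isomorphic, being given by the monodromy of the character sheaf. Hence \eqref{eq:theta} is independent of the presentation.

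Restricting one presentation to the strata shows that $\theta$ is additive for stratifications of a clear gerbe by clear gerbes. Any two stratifications of a stack have a common refinement, so $\theta$ extends to $K(\St)$. It visibly commutes with multiplication by $q$.

For $L\subsetneq\Gamma$ there is no injection $\Gamma\to L$, so $\theta\iota_\XX[\tilde X/L]=0$. Hence $\theta(\iota_\XX(e))=\theta[\XX]=\eta$. The stack $\In^n\XX$ classifies commuting $n$-tuples of automorphisms. The stabilizer of a tuple has smaller size than $\XX$ unless all its entries are central. So only the gerbe $\XX\times_X(D\times\mb G_a^u)^n$ contributes to $\theta(\In^n[\XX])$. Using the $\Gamma$-torsor $\tilde X\times\mb D^n\times\mb A^{un}$ over its base in \eqref{eq:theta} gives the formula for $\In$. The formula for $\Iss$ is obtained in the same way.
\end{proof}

Choose $\bar{\mb T}$ and $F=H^2(\bar{\mb T},\mb Z)$ as in \S\ref{sec:genera}, and let $\bar{\mb D}=\mb D\times^{\mb T}\bar{\mb T}$. This is a smooth projective $\Gamma$-variety. Let $\nu\geq1$ be the number of its $\Gamma$-stable components. Each of them is a copy of $\bar{\mb T}$ on which the action of $\Gamma$ is modified by translations. As $\mb T$ is connected, its cohomology is that of $\bar{\mb T}$ as a $\Gamma$-module.

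\begin{lem}\label{lem:compactify}
Let $\Lambda$ be the local ring of $\mb Q[q]$ at $q=0$. There is $w\in\Lambda$ such that $[\bar{\mb D}]^n\eta=w^n[\mb D]^n\eta$ in $eK^\Gamma\otimes\Lambda$ for all $n\geq0$.
\end{lem}

\begin{proof}
The variety $\bar{\mb D}$ is stratified by the quotients $\mb D/\mb T_\sigma$, for $\sigma$ a cone of the fan. If $\sigma$ is $\Gamma$-stable, the subtorus $\mb T_\sigma$ has character lattice $\mb Z[\sigma(1)]$, where $\sigma(1)$ is the set of rays of $\sigma$. Put $w=\sum_\sigma1/\mc Q_{\sigma(1)}$, summed over the stable cones.

Let $V$ be a quasi-projective variety with a free $\Gamma$-action. Lemmas \ref{lem:burnside}, \ref{lem:mult} and \ref{lem:standard}, applied to the torsor $V\to V/\Gamma$, give $\tw{\bar{\mb D}}=w\tw{\mb D}$ in $R_\Gamma\otimes\Lambda$. Pulling back to $V$ gives $e[V][\bar{\mb D}]=w\,e[V][\mb D]$. Apply this repeatedly, with $V=\rho^*\tilde X\times\mb D^i\times\bar{\mb D}{}^j$.
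\end{proof}

\subsection{Two motivic measures}

By Bittner's theorem \cite[\S7]{Bit}, $K^\Gamma$ is presented by the classes of smooth projective $\Gamma$-varieties, subject to $[\emptyset]=0$ and the relations
\[ [\mathrm{Bl}_CY]-[E]=[Y]-[C] \]
for blow-ups along smooth invariant centres $C$, with exceptional divisor $E$.

Let $\mc S$ be the monoid of $\Gamma$-lattices under direct sum, modulo the addition of permutation lattices. We write it multiplicatively, and denote the class of $N$ by $\{N\}$. For $Y$ smooth and projective, put
\[ \mu[Y]=\sum_{Y'}\{H^2(Y',\mb Z)/\mathrm{torsion}\}\in\mb Q[\mc S], \]
where $Y'$ runs over the $\Gamma$-stable components of $Y$. Blowing up a connected variety, or passing to a projective bundle, adds a permutation lattice to $H^2$. So $\mu$ extends to a linear map on $K^\Gamma$. It satisfies
\begin{equation}\label{eq:mu}
\mu(ey)=\mu(y),\qquad\mu(qy)=0,\qquad\mu([\bar{\mb D}]y)=\nu\{F\}\mu(y).
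\end{equation}
The first identity holds because induced varieties have no stable components. The second holds because $\mu[Y\times\mb P^1]=\mu[Y]$. The third follows from the K\"unneth formula, since $H^1(\bar{\mb T},\mb Z)=0$. By the second identity, $\mu$ extends to $K^\Gamma\otimes\Lambda$.

For the other measure, assume that $\Gamma=P\rtimes\langle g\rangle$ is $p$-hypo-elementary. Let $a(\Gamma)$ be the Green ring, the $\mb Q$-algebra whose basis is the set of indecomposable $\mb F\Gamma$-modules and whose product is the tensor product. Put $A=e\cdot a(\Gamma)$. This ring is nonzero, because $s_{P,g}(e)=1$. By the blow-up and K\"unneth formulas,
\[ \mu_p[Y]=\sum_ie[H^i(Y,\mb F)]\,z^i \]
defines a ring homomorphism $K^\Gamma\to A[z]$ with $\mu_p(q)=z^2$. It extends to a homomorphism $K^\Gamma(q)\to A(\!(z^{-1})\!)$. The class of $\rho^*\tilde X$ differs from that of a connected smooth projective $\Gamma$-variety by classes of lower dimension. So the leading coefficient of $\mu_p(\eta)$ is a positive rational number, and
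\begin{equation}\label{eq:unit}
\mu_p(\eta)\text{ is a unit in }A(\!(z^{-1})\!).
\end{equation}

\subsection{The criterion}

\begin{thm}\label{thm:main}
For an inertia category $\CC$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every central torus of every stack in $\CC$ has a stably rational power.
\item The operators $\In$ and $\Iss$ are locally finite on $K(\CC)$ and simultaneously diagonalizable on $K(\CC)(q)$.
\item The operator $\Iss$ is locally finite on $K(\CC)$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{prop:sufficient} shows that (a) implies (b), which contains (c). Assume (c), and let $\XX\to X$ be a clear gerbe in $\CC$, with the notation of \S\ref{sec:theta}. We must show that some $F^m$ is stably permutation.

By (T3) we may assume that $\Gamma$ is not cyclic. In particular $\dim X\geq1$. By Bertini's theorem, $X$ contains a smooth affine curve whose preimage in $\tilde X$ is connected. Restricting to it changes neither $\Gamma$ nor $M$, so we may assume that $X$ is a curve. The stabilizers in $\Gamma$ of points of the smooth completion of $\tilde X$ are cyclic, so no point at infinity is fixed by $\Gamma$. Hence $\mu[\rho^*\tilde X]=1$ for all $\rho$, and $\mu(\eta)$ is a positive rational number.

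Suppose that $\sum_{i=0}^Nh_i(q)(\Iss)^i[\XX]=0$, with $h_i\in\mb Q[q]$ and $h_N=1$. We map this relation to $K(\St)$, apply $\theta$, and multiply by $w^N$. Lemmas \ref{lem:theta} and \ref{lem:compactify} give $\sum h_iw^{N-i}[\bar{\mb D}]^i\eta=0$. By \eqref{eq:mu},
\begin{equation}\label{eq:monoid}
\sum_{i=0}^Nh_i(0)\,w(0)^{N-i}\,\nu^i\,\{F\}^i=0\qquad\text{in }\mb Q[\mc S].
\end{equation}
The top coefficient is $\nu^N\neq0$, so $\{F\}^N=\{F\}^i$ for some $i<N$. This means that $F^N\oplus\mb Z[S']\cong F^i\oplus\mb Z[S]$ for some $\Gamma$-sets $S,S'$. Then $F^{N-i}\oplus\mb Z[S']$ is in the genus of $\mb Z[S]$, and (G1) completes the proof.
\end{proof}

\subsection{Spectrum of the inertia}

Let $\Adm$ be the category of stacks $\XX$ such that all central tori of all the stacks $\In^n\XX$, $n\geq0$, are admissible. Stabilizer preserving morphisms remain so after applying $\In$, and central tori pull back along them. So $\Adm$ is an inertia category, and it contains every admissible one. In particular it contains every quasi-split category in the sense of \cite{BR}.

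\begin{thm}\label{thm:spectrum}
The set of eigenvalues of $\In$ on $K(\Adm)(q)$ is $\mc E$, and that of $\Iss$ is $\mc E^{\mathrm{ss}}$.
\end{thm}

\begin{proof}
In view of Proposition \ref{prop:sufficient}, we only have to realize a given $\lambda=nq^u\prod\Phi_{d_i}$. Let $\Gamma$ be cyclic of order $N=\mathrm{lcm}(d_i)$, and let $\tilde X\to X$ be the $N$-th power map of $\mb G_m$. Put
\[ M=\mb Z/n\oplus\bigoplus_i\mb Z[\zeta_{d_i}], \]
where a generator of $\Gamma$ acts trivially on the first summand and by $\zeta_{d_i}$ on the others. Let $D$ be the twist of $\mb D(M)$, let $Z=D\times\mb G_a^u$, and let $\XX=B_XZ$. The iterated inertia stacks of $\XX$ are pull-backs of $\XX$, so $\XX$ lies in $\Adm$ by (T3).

By Proposition \ref{prop:torus} we have $e[Z]=\lambda e$ in $K(X)(q)$. So $v=\iota_\XX(e)$ satisfies $\In v=\lambda v$ and $\Iss v=q^{-u}\lambda v$. It is nonzero, because $\mu_p\theta(v)=\mu_p(\eta)$ is a unit in a nonzero ring by \eqref{eq:unit}.
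\end{proof}

The measure $\mu$ does not survive the inversion of $q$. The measures $\mu_p$ do, and they give a converse that uses only the operator $\In$ over $\mb Q(q)$.

\begin{thm}\label{thm:retract}
If $\In$ is diagonalizable on $K(\CC)(q)$, then every retract rational central torus in $\CC$ is admissible. In particular, if all central tori in $\CC$ are retract rational, then $\In$ is diagonalizable on $K(\CC)(q)$ if and only if $\CC$ is admissible.
\end{thm}

\begin{proof}
Let $\XX\to X$ be a clear gerbe in $\CC$ whose generic central torus is retract rational. Then $F$ is invertible by (T2). By Lemma \ref{lem:species}, it suffices to show that $s_{P,g}(F)$ is rational for each $p$-hypo-elementary subgroup $H=P\rtimes\langle g\rangle$ of $\Gamma$. Pulling $\XX$ back to $\tilde X/H$, we may assume that $\Gamma=H$.

By hypothesis $\prod_i(\In-\lambda_i)[\XX]=0$ for some $\lambda_i\in\mb Q(q)$. Lemmas \ref{lem:theta} and \ref{lem:compactify} give $\prod_i(q^u[\bar{\mb D}]-w\lambda_i)\,\eta=0$. We have $\mu_p[\bar{\mb D}]=\nu\,\mu_p[\bar{\mb T}]$. So by \eqref{eq:unit} there are $\lambda_i'\in\mb Q(\!(z^{-1})\!)$ with
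\[ \prod_i(\mu_p[\bar{\mb T}]-\lambda_i')=0\qquad\text{in }A(\!(z^{-1})\!). \]
Modulo any prime ideal of $A$, one of the factors vanishes. Let $c_i\in\mb Q$ be the coefficient of $z^2$ in $\lambda_i'$. Then $e\prod_i([F\otimes\mb F]-c_i)$ lies in every prime ideal of $A$, and so is nilpotent. It belongs to the subring of $a(\Gamma)$ spanned by the summands of permutation modules. Applying $s_{P,g}$ and using (S1), we find that $s_{P,g}(F)$ is one of the $c_i$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{ex}
Let $G$ be a linear algebraic group such that $G^0$ is a torus and $G/G^0$ is cyclic, or dihedral of order twice an odd number. Then every quotient $[V/G]$ of a variety lies in $\Adm$. Indeed, its iterated inertia stacks are again quotients by $G$. After pull-back along the $G/G^0$-torsor $[V/G^0]\to[V/G]$, a central torus embeds in the constant torus $G^0$ and hence splits. So its splitting group is a subquotient of $G/G^0$, and (T3) applies.
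\end{ex}

\begin{ex}\label{ex:swan}
Let $\Gamma=\mb Z/23$, and let $\tilde X\to X$ be the $23$rd power map of $\mb G_m$. The ring $\mb Z[\zeta_{23}]$ has class number three. Let $M$ be a nonprincipal ideal, $T$ the corresponding torus over $X$, and $\XX=B_XT$. The generic fibre of $T$ is not stably rational, but its cube is \cite{Swan,EM}. Thus $\{F\}$ has order three. Let $\tilde\XX=\tilde X\times B\mb G_m^{22}$. By Proposition \ref{prop:torus}, the class $[\XX]$ is the sum of two eigenvectors in $K(\Adm)(q)$:
\[
\begin{array}{r|l}
\text{Eigenvalue}&\text{Eigenvector}\\ \hline
\Phi_{23}(q)&[\XX]-\frac1{23}[\tilde\XX]\\[2pt]
(q-1)^{22}&\frac1{23}[\tilde\XX]
\end{array}
\]
The first of these is not an eigenvector before $q$ is inverted. Here $\In$ and $\Iss$ agree, $\nu=1$, and $w=1$ because only the zero cone is $\Gamma$-stable. Also $\mu[\rho^*\tilde X]=-1$, so $\mu(\eta)\neq0$. As in \eqref{eq:monoid}, every polynomial $h(x)$ over $\mb Q[q]$ with $h(\In)[\XX]=0$ in $K(\St)$ is therefore divisible by $x^3-1$ modulo $q$.
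\end{ex}

\begin{ex}
Let $p\geq5$ be a prime. The central torus at the generic point of $\In B\SL_p=[\SL_p/\SL_p]$ is a norm one torus, whose character lattice is $J=\mb Z^p/\mb Z$ with its action of the symmetric group. It is retract rational \cite[\S9]{CS}.

It is not admissible. To see this, restrict to the subgroup $P\rtimes C$ with $P=\mb F_p$ and $C=\mb F_p^\times$. We have $\hat H^0(P,J)=0$, while $H^1(P,J)=H^2(P,\mb Z)$ is a faithful character $\chi$ of $C$. An exact sequence $0\to J^m\to\mb Z[S]\to\mb Z[S']\to0$ would give, in Tate cohomology, an exact sequence of semisimple $\mb F_pC$-modules
\[ 0\to\mb F_p[S^P]\to\mb F_p[S'^P]\to\chi^{\oplus m}\to0. \]
The first two terms are self-dual and $\chi$ is not, a contradiction.

By Theorems \ref{thm:main} and \ref{thm:retract}, on any inertia category containing $B\SL_p$ the operator $\Iss$ is not locally finite, and $\In$ is not diagonalizable over $\mb Q(q)$.
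\end{ex}

\end{document}
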